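\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oF}{\overline{\mathbb F}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\vx}{\mathbf x}
\newcommand{\ep}{\mathbf e_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Exponential Sums with Sparse Polynomials]
{An Elementary Bound on Exponential Sums with Sparse Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the explicit bound of S.~Bhakta and I.~E.~Shparlinski (2024) on exponential sums with $r$-term polynomials modulo a prime. One fourth moment inequality, which deletes a monomial, replaces their mean values of growing order. No earlier estimate for exponential sums or for systems of equations is assumed. The argument needs weaker conditions on the exponents, and its saving decays as $4^{-r}$ rather than factorially.
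\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Set-up and motivation}
For a prime $p$ and a polynomial $f$ over the field $\F_p$, we write
\[
S_p(f)=\sum_{x\in\F_p^*}\ep(f(x)), \qquad \ep(z)=\exp(2\pi i z/p).
\]
We study these sums for
\begin{equation}\label{eq:f}
f(X)=\sum_{i=1}^r a_iX^{e_i}, \qquad a_1,\ldots,a_r\in\F_p^*,
\end{equation}
where the exponents $e_i$ are distinct positive integers, few in number but of any size. The notations $U\ll V$ and $U=O(V)$ mean that $|U|\le cV$ with an {\it absolute\/} constant $c$.

The bound of Weil~\cite{Weil} gives nothing once $\deg f$ is much larger than $p^{1/2}$. Bourgain~\cite[Theorem~1]{Bourg} has shown, by sum-product methods, that $S_p(f)$ still admits a power saving if all $\gcd(e_i,p-1)$ and $\gcd(e_i-e_j,p-1)$, $i\ne j$, are at most $p^{1-\eps}$. His saving is not explicit. Explicit results for $r=1$ can be found in~\cite{HBK,Shkr}. For $r=2$, Cochrane and Pinner~\cite[Theorem~1.3]{CP11} have proved that
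\begin{equation}\label{eq:CP}
S_p(f)\ll \gcd(e_1-e_2,p-1)+\gcd(e_1,e_2,p-1)^{13/46}p^{89/92}.
\end{equation}
For larger $r$ and exponents of special shape, see~\cite{CP10,ShpWang}.

Bhakta and Shparlinski~\cite[Theorem~2.1]{BhSh} have obtained an explicit saving for every $r$, assuming only upper bounds on greatest common divisors. They have applied it to composite moduli and to the power generator. Our aim is a simpler proof of their theorem, which is stated below as Corollary~\ref{cor:BS}.

\subsection{Approach}
The proof in~\cite{BhSh} imports three theorems: the monomial bound of Shkredov~\cite[Theorem~1]{Shkr}, the binomial bound~\eqref{eq:CP}, and an estimate for a pair of diagonal equations~\cite[Theorem~7.1]{CP11}. It then follows the induction of Bourgain~\cite{Bourg}, as presented in~\cite[Section~4.4]{Gar} and~\cite{OSV}. A bound for $r-1$ terms is turned into a mean value estimate for $r-1$ equations in many variables, and the H\"older inequality turns this into a bound for $r$ terms. The number of variables grows factorially with $r$.

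We use only four variables and at most two equations. We take the fourth moment over {\it one\/} coefficient of $f$, keeping the others fixed, and then average over dilations. This produces sums with fewer terms directly, see Lemma~\ref{lem:delete}. The induction starts from the classical bound on Gauss sums, and binomials need no separate treatment. Moments and dilations have been standard tools since Mordell~\cite{Mor}, and Akulinichev~\cite{Aku} has removed a monomial by a different averaging, over roots of unity. We are not aware of an earlier appearance of Lemma~\ref{lem:delete}.

We still have to count the solutions to a pair of equations, and Section~\ref{sec:two} does this from first principles. The general plan there is that of Cochrane and Pinner~\cite{CP03,CP11}: pass to one variable, shrink the exponents, and apply Stepanov's method. The substitution which shrinks the exponents is of the kind used in~\cite[Lemma~7]{CFKLLS}. The use of sparsity to show that the auxiliary function is non-zero comes from Heath-Brown and Konyagin~\cite{HBK}. The argument is short because we normalise the relevant rational function so that a single choice of parameters covers all exponents.

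\section{Main results}

\subsection{A bound for sparse polynomials}
We prove the following estimate. Its implied constant depends on neither $r$ nor $\eps$.

\begin{thm}\label{thm:main}
Let $0<\eps\le 1/30$ and let $f$ be given by~\eqref{eq:f}. Suppose that for every $i$ and every $j\ne i$ we have
\begin{align*}
&\gcd(e_i,p-1)\le p^{1/3},\\
&\gcd(e_i-e_j,p-1)\le p^{13/15},\\
&\gcd(e_i,e_j,p-1)\le p^{2/15-4\eps}.
\end{align*}
Then
\[
S_p(f)\ll p^{1-\delta_r}, \qquad\text{where}\quad \delta_r=4^{2-r}\eps.
\]
\end{thm}

\subsection{The theorem of Bhakta and Shparlinski}
The savings in~\cite{BhSh} are $\kappa_1(\eps)=\kappa_2(\eps)=\eps$ and, for $r\ge 3$,
\begin{equation}\label{eq:kappa}
\kappa_r(\eps)=\eps\left(\left\lceil\frac{r-2-\eps}{2\kappa_{r-1}(\eps)}\right\rceil+2\right)^{-1}.
\end{equation}
Theorem~\ref{thm:main} contains~\cite[Theorem~2.1]{BhSh} in full.

\begin{cor}\label{cor:BS}
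Let $0<\eps\le 3/92$ and let $f$ be given by~\eqref{eq:f}. Suppose that for every $i$ and every $j\ne i$ we have
\begin{align*}
&\gcd(e_i,p-1)\le 0.5\,p^{7/26+14\eps/13},\\
&\gcd(e_i-e_j,p-1)\le p^{8/13+32\eps/13},\\
&\gcd(e_i,e_j,p-1)\le p^{3/26-46\eps/13}.
\end{align*}
Then $S_p(f)\ll p^{1-\kappa_r(\eps)}$.
\end{cor}

\begin{rem}
The variant~\cite[Theorem~2.3]{BhSh} gives the saving $\kappa_r(3/92)$ when $\gcd(e_i,p-1)=1$ and $\gcd(e_i-e_j,p-1)\le p^{16/23}$. It follows from Theorem~\ref{thm:main} with $\eps=1/30$. For $r=2,3,4$, the savings $3/92$, $3/1564$, $3/47380$ become $1/30$, $1/120$, $1/480$.
\end{rem}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:BS}}

\subsection{Preliminaries}
Let $T(e)$ be the number of solutions to
\begin{equation}\label{eq:diag}
x_1^e-x_2^e=x_3^e-x_4^e, \qquad x_1,x_2,x_3,x_4\in\F_p^*,
\end{equation}
and let $T(e_1,e_2)$ count the quadruples which satisfy~\eqref{eq:diag} for both $e=e_1$ and $e=e_2$. The next inequality is the key step.

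\begin{lem}\label{lem:delete}
Let $f$ be given by~\eqref{eq:f} with $r\ge 2$. Let $M$ be the maximum of $|S_p(G)|$ over all non-zero $\F_p$-linear combinations $G$ of $X^{e_2},\ldots,X^{e_r}$. Then
\[
|S_p(f)|^4\le 2T(e_1)M+pT(e_1,e_2).
\]
\end{lem}

\begin{proof}
Let $\cX$ be the set of solutions to~\eqref{eq:diag} with $e=e_1$. By positivity and orthogonality,
\begin{align*}
|S_p(f)|^4&\le\sum_{a\in\F_p}|S_p(f+aX^{e_1})|^4\\
&=p\sum_{\vx\in\cX}\ep\bigl(f(x_1)-f(x_2)-f(x_3)+f(x_4)\bigr).
\end{align*}
For each $z\in\F_p^*$, the map $\vx\mapsto z\vx$ permutes $\cX$. Averaging over $z$ gives
\[
|S_p(f)|^4\le\frac{p}{p-1}\sum_{\vx\in\cX}|S_p(f_{\vx})|,
\]
where
\[
f_{\vx}(Z)=\sum_{i=2}^r a_i\left(x_1^{e_i}-x_2^{e_i}-x_3^{e_i}+x_4^{e_i}\right)Z^{e_i}.
\]
The term with $i=1$ is absent because $\vx\in\cX$. If $f_{\vx}\ne0$, then $|S_p(f_{\vx})|\le M$. Since $a_2\ne 0$, at most $T(e_1,e_2)$ vectors $\vx\in\cX$ have $f_{\vx}=0$, and for these $S_p(f_{\vx})=p-1$.
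\end{proof}

The facts we need about monomials are classical.

\begin{lem}\label{lem:one}
If $\gcd(e,p-1)\le p^{1/3}$, then $|S_p(aX^e)|\le p^{5/6}$ for all $a\in\F_p^*$, and $T(e)\le 2p^3$.
\end{lem}

\begin{proof}
Put $d=\gcd(e,p-1)$. By orthogonality,
\[
\sum_{a\in\F_p}|S_p(aX^e)|^2=dp(p-1).
\]
The sum $S_p(aX^e)$ is unchanged when $a$ is multiplied by any of the $(p-1)/d$ non-zero $e$th powers. Thus $|S_p(aX^e)|^2\le d^2p\le p^{5/3}$ for $a\ne0$, and
\[
pT(e)=\sum_{a\in\F_p}|S_p(aX^e)|^4\le p^4+d^2p\cdot dp^2\le 2p^4.\qedhere
\]
\end{proof}

The last ingredient is proved in Section~\ref{sec:two}.

\begin{lem}\label{lem:two}
Suppose that $\gcd(e_i,p-1)\le p^{1/3}$ for $i=1,2$ and that $\gcd(e_1-e_2,p-1)\le p^{13/15}$. Then
\[
T(e_1,e_2)\ll\gcd(e_1,e_2,p-1)\,p^{3-2/15}.
\]
\end{lem}

\subsection{Induction}
Let $C_0$ be the implied constant in Lemma~\ref{lem:two}, and fix $C\ge1$ with $C^4\ge 4C+C_0$. We show that $|S_p(f)|\le Cp^{1-\delta_r}$ under the hypotheses of Theorem~\ref{thm:main}. For $r=1$ this follows from Lemma~\ref{lem:one}, since $\delta_1=4\eps<1/6$.

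Let $r\ge2$, and assume the claim for polynomials with fewer terms. The hypotheses pass to subsets of the exponents, so in Lemma~\ref{lem:delete} we have $M\le Cp^{1-\delta_{r-1}}=Cp^{1-4\delta_r}$. As $\delta_r\le\eps$, Lemmas~\ref{lem:delete}--\ref{lem:two} give
\[
|S_p(f)|^4\le 4Cp^{4-4\delta_r}+C_0p^{4-4\eps}\le C^4p^{4-4\delta_r}.
\]
This proves Theorem~\ref{thm:main}.

\subsection{Deriving the corollary}
For $0<\eps\le 3/92$ we have $\eps<1/30$ and
\[
\frac{7}{26}+\frac{14\eps}{13}\le\frac{7}{23}<\frac13,\qquad
\frac{8}{13}+\frac{32\eps}{13}\le\frac{16}{23}<\frac{13}{15}.
\]
Also $3/26-46\eps/13\le 2/15-4\eps$, as this is equivalent to $\eps\le 7/180$. So Theorem~\ref{thm:main} applies with the same $\eps$. Clearly $\kappa_r(\eps)\le\delta_r$ for $r=1,2$. For $r\ge3$, we see from~\eqref{eq:kappa} that
\[
\kappa_r(\eps)\le\frac{2\eps}{1-\eps}\,\kappa_{r-1}(\eps)\le\frac14\kappa_{r-1}(\eps).
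\]
Hence $\kappa_r(\eps)\le\delta_r$ for all $r$, and Corollary~\ref{cor:BS} follows.

\section{Proof of Lemma~\ref{lem:two}}\label{sec:two}

\subsection{Values of a rational function}
Throughout this section we may assume that $p$ is large. We write $\ord_\zeta$ for the order of a rational function at a point $\zeta$ of the algebraic closure $\oF_p$. We start with a form of the Haj\'os lemma; see~\cite{Mat} for finer results in positive characteristic.

\begin{lem}\label{lem:Hajos}
Let $G\in\F_p[X]$ be non-zero with at most $w$ terms, and let $\zeta\in\oF_p^*$. Then $\ord_\zeta G$ is congruent modulo $p$ to one of $0,\ldots,w-1$.
\end{lem}

\begin{proof}
This is clear if $p\mid\ord_\zeta G$, which includes the case $w=1$. Otherwise, divide by a power of $X$ to make $G(0)\ne0$. Then $G'$ has at most $w-1$ terms and $\ord_\zeta G'=\ord_\zeta G-1$, so induction on $w$ applies.
\end{proof}

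\begin{lem}\label{lem:Step}
Let $k,\ell,m,n$ be non-zero integers with
\begin{equation}\label{eq:klmn}
km=\ell n,\qquad |k|\le p^{1/3},\qquad 2p^{2/3}\le m\le 3p^{2/3}.
\end{equation}
For distinct $\alpha,\beta\in\F_p^*$, put
\[
U=\alpha X^k-1,\qquad V=\beta X^\ell-1,\qquad F=U^mV^{-n}.
\]
Then, for any $\gamma\in\F_p$, the set
\[
\cZ=\{x\in\F_p^*:~U(x)V(x)\ne0,\ F(x)=\gamma\}
\]
has $O(p^{13/15})$ elements.
\end{lem}

\begin{proof}
Set $B=\lfloor p^{2/15}\rfloor$ and $D=B^2$. We construct a non-zero rational function with $O(Bp)$ poles which vanishes to order at least $D$ on $\cZ$.

\smallskip\noindent{\it Construction.}
Let $\cA_J$ be the set of residues of $uk+v\ell$ modulo $p-1$, for integers $0\le u,v<J$, and put $A=\#\cA_D\le B^4$. Four translates of $\cA_D$ cover $\cA_{2D}$, so $\#\cA_{2D}\le4A$. Consider
\[
\Phi=\sum_{b=0}^{4B}G_bF^b,
\]
where each $G_b\in\F_p[X]$ has degree less than $B(p-1)$ and involves only exponents whose residues lie in $\cA_D$. Each $G_b$ has $AB$ unknown coefficients, so there are $(4B+1)AB>4AD$ unknowns in all.

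Since $km=\ell n$, the operator $\partial=UVX\,\frac{d}{dX}$ satisfies
\[
\partial(X^\nu F^b)=\bigl(\nu UV+bkm(V-U)\bigr)X^\nu F^b.
\]
The first factor on the right is a linear combination of $1$, $X^k$, $X^\ell$ and $X^{k+\ell}$. Hence, for $0\le j<D$, the function $\partial^j\Phi$ is a combination of terms $X^\nu F^b$ with the residue of $\nu$ in $\cA_{2D}$, and its coefficients are linear forms in the unknowns. On $\cZ$ we have $F(x)=\gamma$ and $x^{p-1}=1$. So at most $4A$ homogeneous linear equations, one for each residue, force $\partial^j\Phi$ to vanish on $\cZ$. The $D$ values of $j$ give at most $4AD$ equations, and we fix a solution in which not all $G_b$ are zero.

At $x\in\cZ$ the function $\Phi$ is regular, and $\partial$ lowers any order in the range $1,\ldots,p-1$ by exactly one. As $D<p$, we get $\ord_x\Phi\ge D$.

\smallskip\noindent{\it Non-vanishing.}
We first find $\zeta\in\oF_p^*$ for which $\omega=\ord_\zeta F$ lies in $[m/2,2m]$. By~\eqref{eq:klmn} we have $p\nmid k\ell$, so the roots of $U$ and $V$ in $\oF_p^*$ are simple. If some root of $U$ is not a root of $V$, it gives $\omega=m$. Otherwise, taking ratios of roots, we see that every $k$th root of unity is an $\ell$th root of unity. Thus $k\mid\ell$, and $k\ne\ell$ because $\alpha\ne\beta$. Any root of $U$ then gives $\omega=m-n=m(1-k/\ell)\in[m/2,2m]$.

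Each $G_b$ has at most $AB\le B^5\le p^{2/3}\le\omega$ terms. If $G_b\ne0$, then by Lemma~\ref{lem:Hajos} the order of $G_bF^b$ at $\zeta$ is congruent modulo $p$ to an integer in $[b\omega,(b+1)\omega)$. These intervals are disjoint, and they lie in $[0,p)$ since $(4B+1)\omega\le30p^{4/5}$. So the non-zero summands of $\Phi$ have distinct orders at $\zeta$, and $\Phi\ne0$.

\smallskip\noindent{\it Counting zeros.}
We count zeros and poles on the projective line, with multiplicity. The function $F$ has at most $|km|+|\ell n|\le6p$ poles. Hence $\Phi$ has at most $Bp+4B\cdot6p=25Bp$ poles, and it has equally many zeros. Therefore $\#\cZ\le 25Bp/D\ll p^{13/15}$.
\end{proof}

\subsection{Concluding the proof}
Put $g=\gcd(e_1,e_2,p-1)$. The vector $(e_1,e_2)$ has additive order $(p-1)/g$ modulo $p-1$, so the lattice
\[
\Lambda=\Z(e_1,e_2)+(p-1)\Z^2\subseteq g\Z^2
\]
has determinant $g(p-1)$. By Minkowski's theorem on linear forms, a planar lattice of determinant $KL$ has a non-zero point in $[-K,K]\times(-L,L)$. Thus there is a non-zero $(k,\ell)\in\Lambda$ with
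\[
|k|\le p^{1/3},\qquad |\ell|/g<(p-1)p^{-1/3}.
\]
The determinant $e_1\ell-e_2k$ of two vectors of $\Lambda$ is a multiple of $g(p-1)$, that is,
\begin{equation}\label{eq:cong}
e_1(\ell/g)\equiv e_2(k/g)\pmod{p-1}.
\end{equation}
The integers $|k|/g$ and $|\ell|/g$ are both less than $(p-1)p^{-1/3}$, while the additive orders of $e_1$ and $e_2$ modulo $p-1$ are at least this large. So by~\eqref{eq:cong}, if one of $k,\ell$ were zero, the other would be too. Hence $k\ell\ne0$.

Since $0<|\ell|/g<p^{2/3}$, some integer multiple $(m,n)$ of $(\ell/g,k/g)$ satisfies~\eqref{eq:klmn}. On the set $\cT=\{t\in\F_p^*:~t^{e_1}\ne1,\ t^{e_2}\ne1\}$ we define
\[
R(t)=(t^{e_1}-1)^m(t^{e_2}-1)^{-n},
\]
and we claim that, for every $\gamma\in\F_p$,
\begin{equation}\label{eq:fibre}
\#\{t\in\cT:~R(t)=\gamma\}\ll p^{13/15}.
\end{equation}
Choose an integer $s$ with $(k,\ell)\equiv s(e_1,e_2)\pmod{p-1}$. Each $t$ has exactly $p-1$ representations $t=yx^s$ with $x,y\in\F_p^*$, and then $t^{e_1}=y^{e_1}x^k$ and $t^{e_2}=y^{e_2}x^\ell$. For each $y$ with $y^{e_1}\ne y^{e_2}$, Lemma~\ref{lem:Step} with $\alpha=y^{e_1}$ and $\beta=y^{e_2}$ leaves $O(p^{13/15})$ values of $x$. There are only $\gcd(e_1-e_2,p-1)\le p^{13/15}$ other values of $y$. So the number of pairs $(x,y)$ is $O(p^{1+13/15})$, which gives~\eqref{eq:fibre}.

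Finally, put $x_1=tx_2$ and $x_3=zx_4$ in~\eqref{eq:diag}. Then $T(e_1,e_2)$ counts the solutions $t,z,x_2,x_4\in\F_p^*$ to
\[
(t^{e_i}-1)x_2^{e_i}=(z^{e_i}-1)x_4^{e_i},\qquad i=1,2.
\]
At most $2p^{8/3}$ of them have $t^{e_i}=z^{e_i}=1$ for some $i$. For the others, $t,z\in\cT$. We divide the $m$th power of the first equation by the $n$th power of the second. By~\eqref{eq:cong} we have $e_1m\equiv e_2n\pmod{p-1}$, so $x_2$ and $x_4$ drop out and $R(t)=R(z)$. By~\eqref{eq:fibre}, there are $O(p^{2+13/15})$ choices of $(t,z,x_4)$. Each of them determines $x_2^{e_1}$ and $x_2^{e_2}$, and so leaves at most $g$ values of $x_2$. Therefore
\[
T(e_1,e_2)\ll p^{8/3}+gp^{2+13/15}\ll gp^{3-2/15},
\]
which proves Lemma~\ref{lem:two}.

\end{document}
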